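\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Hol}{\operatorname{Hol}}

\title{Interpolation in H\"ormander algebras and harmonic majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the interpolating varieties of the algebra $A_p$ for an
arbitrary H\"ormander weight $p$ on a plane domain. A variety is interpolating
exactly when its multiplicities are $O(p)$ and every harmonic majorant of $p$
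on a subdomain also majorizes, up to a fixed factor, the Carleson function of
the variety in that subdomain. This family of conditions reduces to one
Carleson-type inequality, whose kernel is the Green function of
$-\Delta+2\Delta p/p$. For sums of a convex and a radial function, and in
particular for all radial weights on the plane, we obtain criteria in terms of
explicit domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Interpolating varieties for H\"ormander algebras}
Let $D\subset\C$ be a domain and let $p:D\to[1,\infty)$ be subharmonic. We
study interpolation in the algebra
\[
A_p=\{f\in\Hol(D):\ \log|f|\le Cp\ \text{ for some } C>0\}.
\]
The entire functions of exponential type correspond to $p(z)=1+|z|$, and the
Fourier transforms of compactly supported distributions to
$p(z)=|\operatorname{Im}z|+\log(e+|z|)$. See \cite{BeGa95} for the role of
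interpolation in these algebras in the theory of convolution equations.

We make only the customary assumptions on $p$. Write $B(z,\rho)$ for the open
disc of center $z$ and radius $\rho$.

\begin{definition*}
A \emph{gauge} is a function $r:D\to(0,1]$ such that $B(z,10r(z))\subset D$
and $|r(z)-r(w)|\le|z-w|/10$. The subharmonic function $p\ge1$ is a
\emph{weight} for this gauge if, for some $A\ge1$,
\begin{gather}
\log(2+|z|)+\log\frac1{r(z)}\le Ap(z),\qquad z\in D,\label{W1}\\
A^{-1}p(z)\le p(w)\le Ap(z),\qquad |w-z|\le5r(z).\label{W2}
\end{gather}
\end{definition*}

For $D=\C$ and $r\equiv1$ these are the weights of Berenstein and Taylor
\cite{BeTa79}. H\"ormander \cite{Ho67} requires only that $\log(2+|z|)=O(p)$
and that, for some $K\ge1$, each disc $B(z,e^{-Kp(z)})$ lie in $D$ and
$p\le Kp(z)$ on it. Such a function is a weight for the gauge
$r(z)=\frac1{10}\inf_{w\in D}(e^{-Kp(w)}+|z-w|)$, which satisfies
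$e^{-K^2p}\le10r\le e^{-Kp}$. Thus every H\"ormander algebra on a plane domain
is covered.

A \emph{variety} $V=\{(\la,m_\la)\}_{\la\in\La}$ is a set $\La\subset D$
without accumulation points in $D$, with integer multiplicities $m_\la\ge1$.
We put $r_\la=r(\la)$.

\begin{definition*}
The variety $V$ is \emph{interpolating} for $A_p$ if, whenever
\begin{equation}\label{data}
\sum_{j=0}^{m_\la-1}|c_{\la,j}|\,r_\la^j\le e^{Cp(\la)},\qquad\la\in\La,
\end{equation}
for some $C$, there is $f\in A_p$ with $f^{(j)}(\la)/j!=c_{\la,j}$ for all
$\la\in\La$ and $0\le j<m_\la$.
\end{definition*}

The restriction \eqref{data} is forced by Cauchy's estimates. For bounded
multiplicities the definition does not depend on the gauge, by \eqref{W1}.

Let us review what is known. Following the work of Berenstein and Taylor
\cite{BeTa79}, Berenstein and Li \cite{BeLi95} gave an analytic
characterization for entire functions: $V$ is interpolating if and only if some
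$f\in A_p$ vanishes on $V$ and satisfies
$|f^{(m_\la)}(\la)|/m_\la!\ge e^{-Cp(\la)}$. The problem is then to recognize
interpolating varieties from the distribution of their points, with no unknown
function in the statement. This has been done for particular families of
weights.
\begin{itemize}
\item Radial weights with $p(2z)=O(p(z))$ were treated in \cite{BeLi95} by means
of counting functions; see also Hartmann and Massaneda \cite{HaMa00}.
\item Ouna\"\i es \cite{Ou07} treated radial weights for which $\log p(e^t)$ is
convex and $\log p(t)$ is concave, such as $e^{|z|}$.
\item After partial results of Ehrenpreis and Malliavin \cite{EhMa74} and of
Squires \cite{Sq83}, the weights $|\operatorname{Im}z|+\omega(|z|)$, with
$\omega$ a non-quasianalytic Beurling weight, were treated by Massaneda,
Ortega-Cerd\`a and Ouna\"\i es \cite{MOO06}.
\item In the unit disc, Bruna and Pascuas \cite{BrPa89} treated Korenblum's
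algebra $A^{-\infty}$.
\end{itemize}
To our knowledge the problem has remained open for general weights, and even
for general radial weights on the plane. We solve it here for all weights.

\subsection{Harmonic majorants and the Green function of a weight}
Our starting point is an idea of Hartmann, Massaneda, Nicolau and Thomas
\cite{HMNT04}. Let $g$ be the Green function of the unit disc. By Carleson's
theorem \cite{Ca58}, a sequence is interpolating for $H^\infty$ if and only if
the function $\la\mapsto\sum_{a\ne\la}g(\la,a)$ is bounded. It is shown in
\cite{HMNT04} that free interpolation in the Nevanlinna class holds if and
only if this same function has a positive harmonic majorant. Now, on any
subdomain where $p$ has a harmonic majorant, the elements of $A_p$ belong to
the Nevanlinna class. We shall impose the condition of \cite{HMNT04} on all
such subdomains at once.

Let $g(z,a)$ be a kernel with singularity $\log(1/|z-a|)$. Define
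\[
\gamma_g(\la)=\lim_{z\to\la}\Bigl(g(z,\la)-\log\frac{r(\la)}{|z-\la|}\Bigr),
\qquad
\vp_g(\la)=\sum_{a\ne\la}m_a\,g(\la,a)+(m_\la-1)\gamma_g(\la),
\]
where the sum runs over the points of $\La$ in the domain of $g$. We call
$\vp_g$ the \emph{Carleson function} of $V$. When $g=g_\Om$ is the classical
Green function of an open set $\Om$, taken component by component, we write
$\gamma_\Om$ and $\vp_\Om$.

One more kernel is needed. Call a weight \emph{regular} if it is smooth and
$\Delta p\le Cp/r^2$. Every weight is comparable to a regular one
(Lemma~\ref{regular}), and comparable weights define the same interpolation
problem. When $r\equiv1$ it is enough to mollify $p$.

\begin{definition*}
The \emph{Green function $G_p$ of a regular weight} $p$ is the minimal positive
solution in $D$ of
\[
\Bigl(-\Delta+2\,\frac{\Delta p}{p}\Bigr)G_p(\cdot,a)=2\pi\delta_a .
\]
We write $\gamma_p$ and $\vp_p$ for the quantities associated with $g=G_p$.
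\end{definition*}

This kernel always exists (see Section~\ref{prelim}) and does not depend on
$V$. Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be a regular weight on $D$ and let $V$ be a variety. The following are
equivalent:
\begin{itemize}
\item[(a)] $V$ is interpolating for $A_p$.
\item[(b)] $m_\la=O(p(\la))$, and there is $C>0$ such that, for every open set
$\Om\subset D$ and every harmonic majorant $h$ of $p$ on $\Om$,
\[
\vp_\Om(\la)\le Ch(\la),\qquad\la\in\La\cap\Om .
\]
\item[(c)] $m_\la=O(p(\la))$, and there is $C>0$ such that
$\vp_p(\la)\le Cp(\la)$ for all $\la\in\La$.
\end{itemize}
\end{theorem}

Statements (a) and (b) do not change when $p$ is replaced by a comparable
weight, so they are equivalent for every weight. For simple points the theorem
says that $\La$ is interpolating if and only if
\[
\sup_{\la\in\La}\ \frac1{p(\la)}\sum_{a\ne\la}G_p(\la,a)<\infty .
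\]

The choice of the operator can be explained as follows. To interpolate, one
looks for a function $\psi\ge0$ with logarithmic poles on $V$ such that
$Kp-\psi$ is subharmonic and $\psi=O(p)$ away from the poles. This is an
obstacle problem, and its free boundary depends on $V$. Since $K$ is at our
disposal, the problem can be replaced by the linear equation
$\Delta\psi=2\psi\,\Delta p/p$. Moreover $p$ is a supersolution of this
equation, so a bound $\psi\le Cp$ around the points of $V$ propagates to the
rest of $D$.

\subsection{Geometric criteria}
The kernel $G_p$ is not elementary in general. For a large class of weights it
can be dispensed with, because (b) need only be tested on domains that are
read off from $p$.

\begin{definition*}
A \emph{supporting family} for a weight $p$ is a family $\mathcal H$ of
functions $\ell:D\to[-\infty,\infty)$, with $\ell\le p$, such that
\begin{itemize}
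\item[(i)] for each $z\in D$ there is $\ell\in\mathcal H$ with $\ell(z)=p(z)$;
\item[(ii)] for some fixed $c\in(0,1]$, each $\ell\in\mathcal H$ is harmonic on
$B(z,cr(z))$ whenever $2\ell(z)>p(z)$.
\end{itemize}
We put $\Om_\ell=\{z\in D:\ p(z)<2\ell(z)\}$.
\end{definition*}

The sets $\Om_\ell$ are open (see \eqref{equi} below), and $2\ell$ is a
harmonic majorant of $p$ on $\Om_\ell$.

\begin{theorem}\label{support}
Let $p$ be a weight with a supporting family $\mathcal H$. Then $V$ is
interpolating for $A_p$ if and only if $m_\la=O(p(\la))$ and there is $C>0$
such that
\begin{equation}\label{supcond}
\vp_{\Om_\ell}(\la)\le Cp(\la),\qquad \ell\in\mathcal H,\quad
\la\in\La\cap\Om_\ell .
\end{equation}
\end{theorem}

Consider a weight on $\C$ of the form
\begin{equation}\label{convrad}
p(z)=H(z)+\omega(|z|),
\end{equation}
where $H\ge0$ is convex, $\omega\ge0$ is nondecreasing and $\omega(e^t)$ is
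convex. Replacing $\omega(t)$ by $\omega(\max(1,t))+\log^+t$ gives a comparable
weight. So we may assume that $\omega$ is constant on $[0,1]$ and that its right
derivative satisfies $t\omega'(t)\ge1$ for $t\ge1$. For $\zeta\in\C$ let
$H_\zeta$ be an affine function supporting $H$ at $\zeta$, and put
\[
\ell_\zeta(z)=H_\zeta(z)+\omega(|\zeta|)
 +|\zeta|\,\omega'(|\zeta|)\log|z/\zeta|,
\]
the last term being omitted when $|\zeta|<1$.

\begin{corollary}\label{radial}
For a weight \eqref{convrad} normalized in this way, $V$ is interpolating if
and only if $m_\la=O(p(\la))$ and \eqref{supcond} holds for the sets
$\{p<2\ell_\zeta\}$, $\zeta\in\C$.
\end{corollary}

The choice $H(z)=|\operatorname{Im}z|$ gives the weights
$|\operatorname{Im}z|+\omega(|z|)$, with no assumption of
non-quasianalyticity. The choice $H=0$ gives \emph{all} radial weights on $\C$.
In that case each test domain is a disc, an annulus or the exterior of a disc,
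and the criterion is completely explicit. Indeed, in the coordinates
$z=R\exp(T(x+iy)/\pi)$, $0<x<\pi$, the Green function of $\{R<|z|<Re^T\}$ is
\[
\frac12\sum_{k\in\mathbb Z}\log
\frac{\cosh(y-y'+2\pi^2k/T)-\cos(x+x')}{\cosh(y-y'+2\pi^2k/T)-\cos(x-x')}.
\]

For some weights the criterion reduces further to a counting condition. Here
is an anisotropic example, with $r\equiv1$.

\begin{corollary}\label{aniso}
Let $p(x+iy)=1+|x|^\alpha+|y|^\beta$, where $1<\alpha\le\beta$, and let
$R_\la=2p(\la)^{1/\beta}$. Then $V$ is interpolating for $A_p$ if and only if,
for some $C$,
\begin{equation}\label{count}
m_\la\log R_\la+\sum_{a\ne\la}m_a\log^+\frac{R_\la}{|a-\la|}\le Cp(\la),
\qquad\la\in\La .
\end{equation}
\end{corollary}

Finally we record a geometric consequence of the proof of Theorem~\ref{main}
that holds for every weight.

\begin{definition*}
Radii $0<\rho_\la\le r_\la/2$ \emph{separate} $V$ if the discs
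$B(\la,2\rho_\la)$ are pairwise disjoint and
$m_\la\log(r_\la/\rho_\la)=O(p(\la))$. We call $V$ \emph{weakly separated} if
such radii exist.
\end{definition*}

\begin{corollary}\label{union}
For any weight $p$, the union of two disjoint interpolating varieties is
interpolating if and only if it is weakly separated.
\end{corollary}

Section~\ref{prelim} collects the properties of $G_p$. In Section~\ref{suff} we
prove that (c) implies (a). The last step there is the known
$\bar\partial$-scheme with a singular weight, used for interpolation by
Berndtsson and Ortega-Cerd\`a \cite{BO95} and, in the algebras $A_p$, in
\cite{HaMa00,MOO06,Ou07}. The notion of weak separation also comes from the
latter papers. What is new is the construction of the singular weight.
Section~\ref{nec} shows that (a) implies (b), by a standard argument, and
Section~\ref{linear} shows that (b) implies (c). Tests by Green functions of
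subdomains, in the spirit of (b), were used by Khabibullin \cite{Kh04} for zero
sets. The geometric criteria are proved in Section~\ref{geom}.

\section{Preliminaries}\label{prelim}

The letter $C$ denotes constants that may change from line to line but do not
depend on the points or test domains under consideration. Differential
inequalities are meant in the sense of distributions. We often use that
$0.9\le r(w)/r(z)\le1.1$ when $|w-z|\le r(z)$. In particular the discs
$B(\la,r_\la)$, $\la\in\La$, form a locally finite family in $D$.

\begin{lemma}\label{regular}
For every weight $p$ there is a regular weight $\tilde p$ with
$p\le\tilde p\le Cp$.
\end{lemma}

\begin{proof}
Let $\mu=\Delta p/2\pi$. Jensen's formula and \eqref{W2} give
\[
\int\log^+\frac{4r(z)}{|z-w|}\,d\mu(w)\le Ap(z),
\qquad\text{hence}\qquad \mu(B(z,2r(z)))\le2Ap(z).
\]
Let $\chi$ be a smooth radial probability density supported in the unit disc,
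and let $k=\chi*\log|\cdot|-\log|\cdot|$. Then $0\le k(z)\le\log^+(1/|z|)$ and
$\Delta k=2\pi(\chi-\delta_0)$. Set
\[
\tilde p(z)=p(z)+\int k\Bigl(\frac{z-w}{r(w)}\Bigr)\,d\mu(w).
\]
Only points with $|z-w|<r(w)$ contribute, and for them
$r(z)/2\le r(w)\le2r(z)$. So the integral lies between $0$ and $Ap(z)$. By the
local Riesz decomposition of $p$, the function $\tilde p$ is smooth, and
\[
0\le\Delta\tilde p(z)=2\pi\int\chi\Bigl(\frac{z-w}{r(w)}\Bigr)
\frac{d\mu(w)}{r(w)^2}\le\frac{Cp(z)}{r(z)^2}.\qedhere
\]
\end{proof}

Suppose that $p$ has a harmonic majorant $h$ on an open set $\Om$, and let
$a\in\Om$. Since $|z-a|\le(2+|z|)(2+|a|)$, the superharmonic function
$Ah(z)+\log\frac{2+|a|}{|z-a|}$ is nonnegative on $\Om$. Hence $g_\Om(z,a)$
exists and is bounded by this function. By \eqref{W1},
\begin{equation}\label{robin1}
\gamma_\Om(a)\le2Ah(a).
\end{equation}

Now let $p$ be regular, and put
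\[
q=2\Delta p/p\ge0,\qquad L=-\Delta+q,\qquad\text{so that}\quad Lp=\Delta p\ge0 .
\]
We use the maximum principle in the following form. If $T$ is continuous on the
closure of a relatively compact open subset of $D$, with $LT\le0$ inside and
$T\le0$ on the boundary, then $T\le0$. This holds because $T$ is subharmonic on
$\{T>0\}$. We also use Harnack's inequality for $L$
\cite[Theorem 8.20]{GiTr}.

Fix an increasing exhaustion of $D$ by smoothly bounded domains $D_n\Subset D$.
Let $G_n$ be the Dirichlet Green function of $L$ in $D_n$, normalized by
$LG_n(\cdot,a)=2\pi\delta_a$. It is positive and symmetric, it increases with
$n$, and $G_n(z,a)+\log|z-a|$ is continuous at $z=a$.

\begin{lemma}\label{compare}
Let $F\subset D_n$ be finite, let $n_a\ge0$ for $a\in F$, and let
$U=v+\sum_{a\in F}n_a\log|z-a|$, where $v$ is continuous on $\overline{D_n}$
and subharmonic in $D_n$. If $U\le Kp$, with $K>0$, then
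\[
\sum_{a\in F}n_aG_n(\cdot,a)\le2Kp-U\qquad\text{in }D_n .
\]
\end{lemma}

\begin{proof}
The function $T=\sum n_aG_n(\cdot,a)+U-2Kp$ extends continuously to
$\overline{D_n}$ and is negative on the boundary. Moreover
\[
LT=-\Delta v+qU-2K\Delta p\le Kqp-2K\Delta p=0 .
\]
The maximum principle gives $T\le0$.
\end{proof}

Apply the lemma to $U=\log|z-a|-\log(2+|a|)\le Ap$. We get
$G_n(z,a)\le2Ap(z)+\log\frac{2+|a|}{|z-a|}$. Thus $G_p=\lim G_n$ is finite off
the diagonal, and
\begin{equation}\label{robin2}
\gamma_p(a)\le3Ap(a).
\end{equation}
For $n'\ge n$, the difference $G_{n'}(\cdot,a)-G_n(\cdot,a)$ is a smooth
nonnegative solution of $LT=0$ in $D_n$. By Harnack's inequality these
differences converge locally uniformly as $n'\to\infty$, also near $a$. In
particular $\gamma_{G_n}(a)\to\gamma_p(a)$.

For $\rho>0$, and with $t=|z-a|$, define
\[
w_{a,\rho}(z)=\log\frac\rho t-1+\frac t\rho\quad\text{if }t<\rho,
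\qquad w_{a,\rho}(z)=0\quad\text{if }t\ge\rho .
\]
This function is nonnegative and of class $C^1$ across $t=\rho$, and
\begin{equation}\label{wprop}
\log\frac{\rho}{et}\le w_{a,\rho}\le\log^+\frac\rho t,\qquad
\Delta w_{a,\rho}=-2\pi\delta_a+\frac{\mathbf 1_{\{t<\rho\}}}{\rho t}.
\end{equation}
The next lemma will be used both with $Q=q$ and with $Q=0$.

\begin{lemma}\label{local}
Let $Q$ be smooth on $B(a,2\rho)$, with $0\le Q\le1/(2\rho^2)$. Let $\psi\ge0$
satisfy $(-\Delta+Q)\psi=2\pi m\delta_a$ there, with $m\ge0$, and put
$b=\lim_{z\to a}\bigl(\psi(z)-m\log\frac\rho{|z-a|}\bigr)$. Then
$\psi\ge mw_{a,\rho}$, and $\psi\le C(b+m)$ on the circle $|z-a|=\rho$, with an
absolute constant $C$.
\end{lemma}

\begin{proof}
Since $\log(\rho/t)\le\rho/t$, we have
\begin{equation}\label{small}
2Q\log\frac\rho t\le\frac1{\rho t},\qquad t<\rho .
\end{equation}
So $(-\Delta+Q)w_{a,\rho}\le2\pi\delta_a$ by \eqref{wprop}. The function
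$\theta=\frac12(1+t^2/\rho^2)$ satisfies $(-\Delta+Q)\theta\le0$ in
$B(a,\rho)$ and equals $1$ on the boundary. Let $\kappa\ge0$ be the minimum of
$\psi$ on that boundary. By the maximum principle,
$\psi\ge\kappa\theta+mw_{a,\rho}$ in $B(a,\rho)$. This gives the first claim.
Letting $z\to a$ we get $b\ge\kappa/2-m$. The second claim now follows from
Harnack's inequality in the annulus $\rho/2<t<2\rho$.
\end{proof}

\section{From the Carleson-type condition to interpolation}\label{suff}

The first two results of this section hold for any weight, regular or not.

\begin{lemma}\label{separation}
Suppose that $m_\la=O(p(\la))$ and let $0<\eps<1/10$. Assume that for each
$\la\in\La$ there is a symmetric kernel $g\ge0$, whose domain contains
$B(\la,\eps r_\la)$, such that
\[
g(\cdot,\la)\ge w_{\la,\eps r_\la},\qquad \vp_g(\la)\le Cp(\la),
\]
with $C$ independent of $\la$. Then $V$ is separated by radii
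$\rho_\la\le\eps r_\la$.
\end{lemma}

\begin{proof}
We have $\gamma_g(\la)\ge\log(\eps/e)$, and therefore
$\sum_{a\ne\la}m_ag(\la,a)\le C_0p(\la)$ for a constant $C_0>0$. By symmetry and
\eqref{wprop},
\[
m_a\log\frac{\eps r_\la}{e|a-\la|}\le C_0p(\la),\qquad a\ne\la .
\]
If $|a-\la|\le r_a$, then $p(\la)\le Ap(a)$ and $r_\la\ge0.9r_a$. Hence
\[
|a-\la|\ge4\rho_a,\qquad\text{where}\quad
\rho_a=\frac{\eps r_a}{16}\exp\Bigl(-\frac{AC_0p(a)}{m_a}\Bigr).
\]
The same bound is trivial if $|a-\la|>r_a$. Exchanging $a$ and $\la$, we see
that the discs $B(a,2\rho_a)$ are disjoint. Finally,
$m_a\log(r_a/\rho_a)=m_a\log(16/\eps)+AC_0p(a)=O(p(a))$.
\end{proof}

We need the one-variable case of \cite[Theorem 4.4.2]{Ho90}. Here $dA$ denotes
area measure.

\begin{theorem*}[H\"ormander]
Let $\phi$ be subharmonic on $D$ and suppose that
$\int_D|\eta|^2e^{-\phi}dA<\infty$. Then $\bar\partial v=\eta$ has a solution
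with
\[
\int_D|v|^2e^{-\phi}(1+|z|^2)^{-2}\,dA\le\int_D|\eta|^2e^{-\phi}\,dA .
\]
\end{theorem*}

\begin{proposition}\label{dbar}
Let the radii $\rho_\la$ separate $V$. Suppose that there is a subharmonic
function $u$ on $D$ such that
\begin{itemize}
\item[(i)] $u\le Cp$ on $D$;
\item[(ii)] $u\ge0$ outside $\bigcup_\la B(\la,\rho_\la)$;
\item[(iii)] $u(z)-m_\la\log|z-\la|$ is bounded above near each $\la\in\La$.
\end{itemize}
Then $V$ is interpolating for $A_p$.
\end{proposition}

\begin{proof}
Let $(c_{\la,j})$ satisfy \eqref{data}. Take a smooth function $\chi$ with
compact support in $B(0,2)$ and equal to $1$ on $B(0,1)$. Put
\[
F(z)=\sum_\la\chi\Bigl(\frac{z-\la}{\rho_\la}\Bigr)
\sum_{j<m_\la}c_{\la,j}(z-\la)^j .
\]
We have $2\rho_\la\le r_\la$, and $1/\rho_\la\le e^{Cp(\la)}$ by \eqref{W1} and
the definition of separating radii. Hence $|F|+|\bar\partial F|\le e^{Cp}$. The
function $\bar\partial F$ vanishes on the discs $B(\la,\rho_\la)$. By (ii) and
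\eqref{W1}, it follows that $\int|\bar\partial F|^2e^{-2u-Kp}dA<\infty$ for
large $K$.

Let $v$ be the solution of $\bar\partial v=\bar\partial F$ given by
H\"ormander's theorem with $\phi=2u+Kp$. Then $f=F-v$ is holomorphic. Near
$\la$ the function $v$ is holomorphic, and $|v|^2|z-\la|^{-2m_\la}$ is
integrable by (iii). So $v$ vanishes to order at least $m_\la$ at $\la$, and
$f$ has the prescribed jets.

By (i) and \eqref{W1}, $\int|f|^2e^{-K'p}dA<\infty$ for some $K'$. The mean
value inequality on $B(z,r(z))$ gives $|f(z)|^2\le Cr(z)^{-2}e^{AK'p(z)}$. Thus
$f\in A_p$.
\end{proof}

For the rest of the section $p$ is regular. Fix $0<\eps<1/10$ so small that
\begin{equation}\label{epsq}
q\le\frac1{2\eps^2r(a)^2}\quad\text{on }B(a,r(a)),\qquad a\in D .
\end{equation}
Then Lemma~\ref{local} applies with $Q=q$ whenever $\rho\le\eps r(a)$. Given
separating radii, we write
\[
\nu=\sum_\la m_\la\delta_\la,\qquad
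s(z)=\sum_\la m_\la\log^+\frac{\rho_\la}{|z-\la|}.
\]

\begin{proposition}\label{weight}
Suppose that $V$ satisfies Theorem~\ref{main}(c) and is separated by radii
$\rho_\la\le\eps r_\la$. Then there is a subharmonic function $u$ with
properties (i)--(iii) of Proposition~\ref{dbar}.
\end{proposition}

\begin{proof}
Let $\psi=\sum_{a\in\La}m_aG_p(\cdot,a)$. By (c), the series with the term
$a=\la$ removed converges at $\la$. Harnack's inequality then shows that, on
each relatively compact subdomain, the series converges uniformly once finitely
many terms are removed. So $L\psi=2\pi\nu$.

At a point $\la$, the constant $b$ of Lemma~\ref{local} for $\rho=\rho_\la$ is
\begin{equation}\label{bvalue}
b=\vp_p(\la)+\gamma_p(\la)+m_\la\log(r_\la/\rho_\la).
\end{equation}
It is at most $Cp(\la)$, by (c), \eqref{robin2} and separation. By that lemma
and \eqref{W2}, there is $C_1>0$ such that $\psi\le C_1p$ on all the circles
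$|z-\la|=\rho_\la$. We claim that
\begin{equation}\label{domination}
\psi\le C_1p+s\qquad\text{on }D .
\end{equation}

Let $F\subset\La$ be finite, and take $n$ so large that $D_n$ contains the
closed discs $\overline B(a,\rho_a)$, $a\in F$. On the complement of these
discs in $D_n$, the function $T=\sum_{a\in F}m_aG_n(\cdot,a)-C_1p$ satisfies
$LT=-C_1\Delta p\le0$, and it is nonpositive on the boundary. So $T\le0$ there.
Letting $n\to\infty$ and then $F\uparrow\La$ proves \eqref{domination} outside
the discs $B(\la,\rho_\la)$. Inside such a disc, $\psi-C_1p-s$ is continuous
and is nonpositive on the boundary, and
$L(\psi-C_1p-s)=-C_1\Delta p-qs\le0$. This proves the claim.

Now define
\[
u=4C_1p-2\psi+\sum_\la m_\la w_{\la,\rho_\la}.
\]
By \eqref{domination}, $2q\psi\le4C_1\Delta p+2qs$. Since
$\Delta\psi=q\psi-2\pi\nu$, formulas \eqref{wprop} and \eqref{small} give
\[
\Delta u=4C_1\Delta p-2q\psi+2\pi\nu
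+\sum_\la\frac{m_\la\mathbf 1_{B(\la,\rho_\la)}}{\rho_\la|z-\la|}\ \ge\ 2\pi\nu .
\]
The function $u$ is continuous off $\La$, and $u-m_\la\log|z-\la|$ is continuous
at $\la$. So $u$ is subharmonic and satisfies (iii). By Lemma~\ref{local},
$\psi\ge\sum_\la m_\la w_{\la,\rho_\la}$, whence $u\le4C_1p$. Outside the discs,
\eqref{domination} gives $u\ge2C_1p$.
\end{proof}

\begin{proof}[Proof that (c) implies (a) in Theorem~\ref{main}]
By \eqref{epsq} and Lemma~\ref{local},
$G_p(\cdot,\la)\ge w_{\la,\eps r_\la}$. Lemma~\ref{separation} provides
separating radii $\rho_\la\le\eps r_\la$. It remains to apply
Propositions~\ref{weight} and \ref{dbar}.
\end{proof}

\section{From interpolation to harmonic majorants}\label{nec}

In this section $p$ is any weight.

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{main}]
Let $X$ be the Banach space of data $c=(c_{\la,j})$ with
$\|c\|=\sup_\la\sum_j|c_{\la,j}|r_\la^j<\infty$. Let $X_n$ consist of the
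elements of $X$ that are interpolated by some $f$ with $\log|f|\le np$. These
sets are convex and symmetric. They are closed by Montel's theorem, and they
cover $X$ by (a). By Baire's theorem, one of them contains a ball centered at
$0$. As $p\ge1$, some $X_K$ contains the closed unit ball.

Thus for each $\la$ there is $f_\la$ with $\log|f_\la|\le Kp$ that vanishes to
order at least $m_a$ at every $a\in\La\setminus\{\la\}$ and satisfies
\[
f_\la(z)=\Bigl(\frac{z-\la}{r_\la}\Bigr)^{m_\la-1}+O(|z-\la|^{m_\la}),
\qquad z\to\la .
\]
Cauchy's estimate on $B(\la,2r_\la)$ gives $2^{m_\la-1}\le e^{AKp(\la)}$. So
$m_\la=O(p(\la))$.

Let $h\ge p$ be harmonic on $\Om$, and let $\la\in\La\cap\Om$. The function
$Kh-\log|f_\la|$ is nonnegative and superharmonic on $\Om$. It therefore
majorizes the Green potential of its Riesz measure:
\[
\sum_{a\in\La\cap\Om,\ a\ne\la}m_ag_\Om(z,a)+(m_\la-1)g_\Om(z,\la)
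\le Kh(z)-\log|f_\la(z)| .
\]
Subtract $(m_\la-1)\log(r_\la/|z-\la|)$ from both sides and let $z\to\la$,
first for finite partial sums. The result is $\vp_\Om(\la)\le Kh(\la)$.
\end{proof}

\section{From harmonic majorants to the Carleson-type condition}\label{linear}

We use a classical fact about the obstacle problem. If $\Phi$ is real and
continuous on $\overline{D_n}$, then its greatest subharmonic minorant $v$ in
$D_n$ is continuous on $\overline{D_n}$, equals $\Phi$ on $\partial D_n$, and is
harmonic on $\{v<\Phi\}$. For smooth $\Phi$ see
\cite[Chapters II and IV]{KiSt}. The general case follows by uniform
approximation, since the map $\Phi\mapsto v$ does not increase uniform
distances.

\begin{proof}[Proof that (b) implies (c) in Theorem~\ref{main}]
Let $K$ be the constant in (b). Fix $\la\in\La$ and $n$ with $\la\in D_n$, and
let $F=\La\cap D_n$. Put $n_a=m_a$ for $a\ne\la$, and $n_\la=m_\la-1$. Set
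\[
E(z)=\sum_{a\in F}n_a\log|z-a|,\qquad\Phi=Kp-E .
\]
Choose $M>\max_{\partial D_n}\Phi$, and let $v$ be the greatest subharmonic
minorant of $\min(\Phi,M)$ in $D_n$. By the maximum principle, $v<M$. Hence $v$
is harmonic on the open set
\[
\Om=\{z\in D_n:\ v(z)<\Phi(z)\},
\]
which contains every $a\in F$ with $n_a>0$. The function $U=v+E$ satisfies
$U\le Kp$, with equality on $\overline{D_n}\setminus\Om$. We claim that
\begin{equation}\label{regpart}
\lim_{z\to\la}\Bigl(U(z)+n_\la\log\frac{r_\la}{|z-\la|}\Bigr)\ge0 .
\end{equation}

If $\la\notin\Om$, then $n_\la=0$ and the limit is $Kp(\la)$. Suppose that
$\la\in\Om$. The function
\[
h=\frac1K\Bigl(U+\sum_{a\in F}n_ag_\Om(\cdot,a)\Bigr)
\]
extends harmonically to $\Om$. Since $h\ge U/K$, and $U=Kp$ on $\partial\Om$,
the superharmonic function $h-p$ has nonnegative lower limit at every point of
$\partial\Om$. So $h$ is a harmonic majorant of $p$ on $\Om$. The limit in
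\eqref{regpart} equals $Kh(\la)-\vp_\Om(\la)$, which is nonnegative by (b). This
proves the claim.

By Lemma~\ref{compare}, $\sum_{a\in F}n_aG_n(z,a)\le2Kp(z)-U(z)$. Subtract
$n_\la\log(r_\la/|z-\la|)$, let $z\to\la$, and use \eqref{regpart}. We obtain
\[
\sum_{a\in\La\cap D_n,\ a\ne\la}m_aG_n(\la,a)+(m_\la-1)\gamma_{G_n}(\la)
\le2Kp(\la).
\]
Letting $n\to\infty$ gives $\vp_p(\la)\le2Kp(\la)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proofs of the geometric criteria}\label{geom}

\begin{proof}[Proof of Theorem~\ref{support}]
We first show that the quotients $\ell/p$ vary slowly. Let $z\in\Om_\ell$. The
function $Ap(z)-\ell$ is harmonic and nonnegative on $B(z,cr(z))$, and it is at
most $Ap(z)$ at the center. By Harnack's inequality,
\[
|\ell(w)-\ell(z)|\le4Ap(z)\frac{|w-z|}{cr(z)},\qquad|w-z|\le cr(z)/2 .
\]
Apply this to a member of $\mathcal H$ that touches $p$ at $z$, and then, with
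$z$ and $w$ exchanged, to one that touches $p$ at $w$. We get
$|p(w)-p(z)|\le Cp(z)|w-z|/r(z)$ for $|w-z|\le cr(z)/4$. Consequently
\begin{equation}\label{equi}
\Bigl|\frac{\ell(w)}{p(w)}-\frac{\ell(z)}{p(z)}\Bigr|\le C\frac{|w-z|}{r(z)},
\qquad z\in\Om_\ell,\quad|w-z|\le cr(z)/4 .
\end{equation}
In particular $\Om_\ell$ is open. The necessity of the conditions now follows
from Section~\ref{nec}, with $h=2\ell\le2p$.

For the sufficiency, fix $0<\eps<c/10$ such that the right side of \eqref{equi}
is at most $0.05$ when $|w-z|\le2\eps r(z)$. Put
\[
\La_\ell=\{\la\in\La:\ \ell(\la)>0.6\,p(\la)\},\qquad
\Om'_\ell=\{z\in D:\ \ell(z)>0.7\,p(z)\}.
\]
If $\la\in\La_\ell$, then $B(\la,2\eps r_\la)\subset\Om_\ell$, and so
$g_{\Om_\ell}(\cdot,\la)\ge w_{\la,\eps r_\la}$. Each $\la$ belongs to some
$\La_\ell$. Hence Lemma~\ref{separation} gives separating radii
$\rho_\la\le\eps r_\la$. Define $s$ from these radii as in Section~\ref{suff}.
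We shall build a function $u$ for Proposition~\ref{dbar}, first locally and then
globally.

\emph{Local potentials.} On $\Om_\ell$ let
\[
\psi_\ell=\sum_{a\in\La_\ell}m_ag_{\Om_\ell}(\cdot,a),\qquad
s_\ell=\sum_{a\in\La_\ell}m_a\log^+\frac{\rho_a}{|z-a|}.
\]
The first series converges by \eqref{supcond} and Harnack's inequality. Also
$\psi_\ell\ge s_\ell$, because Green functions increase with the domain. For
$\la\in\La_\ell$, the constant $b$ of Lemma~\ref{local} for $\psi_\ell$
satisfies, as in \eqref{bvalue},
\[
b\le\vp_{\Om_\ell}(\la)+\gamma_{\Om_\ell}(\la)+m_\la\log(r_\la/\rho_\la)
\le Cp(\la).
\]
Here we used \eqref{supcond}, and \eqref{robin1} with $h=2\ell$. Apply that
lemma with $Q=0$, and recall that $p<2\ell$ on $\Om_\ell$. We find $C_1>0$,
independent of $\ell$, such that $\psi_\ell\le C_1\ell$ on the circles
$|z-\la|=\rho_\la$, $\la\in\La_\ell$.

Now repeat the proof of \eqref{domination} on each component of $\Om_\ell$,
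with $-\Delta$ in place of $L$ and the positive harmonic function $\ell$ in
place of $p$. It gives $\psi_\ell\le C_1\ell+s_\ell$ on $\Om_\ell$. If
$B(\la,\rho_\la)$ meets $\Om'_\ell$, then $\la\in\La_\ell$ by \eqref{equi}. So
$s_\ell=s$ on $\Om'_\ell$, and the function $u_\ell=10C_1\ell-\psi_\ell$
satisfies
\begin{equation}\label{uell}
9C_1\ell-s\le u_\ell\le10C_1\ell-s\qquad\text{on }\Om'_\ell .
\end{equation}

\emph{Gluing.} Define
\[
u(z)=\sup\{u_\ell(z):\ \ell\in\mathcal H,\ z\in\Om'_\ell\}.
\]
Some $\ell$ touches $p$ at $z$, so \eqref{uell} gives
\begin{equation}\label{ubounds}
9C_1p-s\le u\le10C_1p-s\qquad\text{on }D .
\end{equation}
Thus $u$ has properties (i)--(iii) of Proposition~\ref{dbar}, and it only
remains to prove that it is subharmonic.

Fix a disc $B_0=B(z_0,\eps r(z_0)/2)$ and let $z\in B_0\setminus\La$. By
\eqref{uell} and \eqref{ubounds}, the members with $\ell(z)\le0.8\,p(z)$ do not
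affect the supremum defining $u(z)$. If $\ell(z)>0.8\,p(z)$, then
$B_0\subset\Om'_\ell$ by \eqref{equi}. Hence, on $B_0$, the function $u$ is the
supremum of the fixed family $\{u_\ell:\ B_0\subset\Om'_\ell\}$. For these
$\ell$, the functions
\[
u_\ell-\sum_{a\in\La\cap B_0}m_a\log|z-a|
\]
extend harmonically to $B_0$, and they are locally uniformly bounded by
\eqref{uell}. Their supremum is therefore continuous and subharmonic. So $u$ is
subharmonic on $B_0$, and Proposition~\ref{dbar} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{radial}]
We check that $\{\ell_\zeta\}$ is a supporting family. By convexity,
$\ell_\zeta\le p$, with equality at $\zeta$. If $|\zeta|<1$, then $\ell_\zeta$
is affine. If $|\zeta|\ge1$, it is harmonic off the origin, and the coefficient
of its logarithm is at least $1$. Hence, for $|z|\le1$,
\[
\ell_\zeta(z)\le H(z)+\omega(1)+\log|z|=p(z)+\log|z| .
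\]
So $\ell_\zeta(z)>0$ forces $|z|>c:=\exp(-\max_{|w|\le1}p(w))$. In that case
$\ell_\zeta$ is harmonic on $B(z,c)$, which contains $B(z,cr(z))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{aniso}]
On $B(\la,R_\la)$ the weight has the constant majorant $Cp(\la)$. So
\eqref{count} follows from Theorem~\ref{main}(b) and the bound
$\log R_\la\le Cp(\la)$.

Conversely, assume \eqref{count}. Since $R_\la\ge2$, the total multiplicity of
$V$ in $B(\la,R_\la/2)$ is $O(p(\la))$. The tangent planes of $p$ form a
supporting family. Let $\ell$ be the tangent plane at $\zeta$, and put
$P=p(\zeta)$ and $\tau=p(z)/P$. A direct computation gives
\[
\ell(z)\le\alpha-(\alpha-1)P+P(\alpha\tau^{1/\alpha}+\beta\tau^{1/\beta}).
\]
Also $1/P\le\min(1,\tau)$. Hence every $z\in\Om_\ell$ satisfies
\[
\frac\tau2+\alpha-1<\alpha\min(1,\tau)+\alpha\tau^{1/\alpha}+\beta\tau^{1/\beta}.
\]
This confines $\tau$ to a fixed compact subset of $(0,\infty)$.

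It follows that $\Om_\ell$ lies in a strip $S=\{|y|<T\}$ with
$T=CP^{1/\beta}$, and that $R_a$ is comparable to $T$ for
$a\in\La\cap\Om_\ell$. Cover a square of side $T$ by a bounded number of sets of
diameter less than $\inf_{a\in\La\cap\Om_\ell}R_a/2$. We see that the points of
$\La\cap\Om_\ell$ in any such square have total multiplicity $O(P)$. For
$\la\in\La\cap\Om_\ell$ the Green function of the strip satisfies
\[
g_S(\la,a)\le\log^+\frac{R_\la}{|a-\la|}+Ce^{-|a-\la|/T},
\qquad\gamma_S(\la)\le\log R_\la+C .
\]
Since $g_{\Om_\ell}\le g_S$, summing along the strip shows that
$\vp_{\Om_\ell}(\la)$ is at most the left side of \eqref{count} plus $CP$. Thus
\eqref{supcond} holds, and Theorem~\ref{support} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{union}]
We may assume that $p$ is regular, and we take $\eps$ as in \eqref{epsq}. An
interpolating variety satisfies Theorem~\ref{main}(c), so it is weakly separated
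by Section~\ref{suff}.

Conversely, let $V_1$ and $V_2$ be interpolating, and let the radii $\rho_\la$
separate their union. Since $m_\la=O(p(\la))$, the radii $\eps\rho_\la$ also
separate it. Apply Proposition~\ref{weight} to each $V_i$ with these radii, and
call the resulting functions $u_1$ and $u_2$. Then $u_1+u_2$ satisfies the
hypotheses of Proposition~\ref{dbar} for $V_1\cup V_2$.
\end{proof}

\end{document}
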